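\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[height=22.5cm, width=15.5cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{ex}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lie}[1]{{\mathfrak{#1}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[The Kobayashi pseudodistance on homogeneous manifolds]
{The Kobayashi pseudodistance on homogeneous manifolds of real reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complex manifold on which a real reductive Lie group acts
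transitively by biholomorphic transformations is the product of a bounded
symmetric domain and a homogeneous manifold with vanishing Kobayashi
pseudodistance. The same holds for every transitive Lie group whose nilradical
has complex orbits. In particular, the Kobayashi reduction of such a manifold is
a holomorphic map onto a bounded homogeneous domain. For arbitrary Lie groups we
obtain this last conclusion whenever the reduction has compact fibers.
\end{abstract}

\maketitle

\section{Introduction}

A complex manifold $X$ is homogeneous if a connected real Lie group $G$ acts
transitively on it by biholomorphic transformations. The Kobayashi
pseudodistance $d_X$ is then $G$--invariant, and identifying points at distance
zero gives a fibration $\pi\colon X=G/H\to Y=G/J$ of real manifolds, the
\emph{Kobayashi reduction}. If $G$ is a complex Lie group acting holomorphically,
then $Y$ is a point. At the other extreme, Nakajima \cite{Na} proved Kobayashi's
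conjecture that a homogeneous manifold on which $d_X$ is a distance is
biholomorphic to a bounded homogeneous domain.

The intermediate cases were taken up by Gilligan \cite{Gi} and Winkelmann
\cite{Wi}. The basic question arising from their work is whether $\pi$ is always
a holomorphic map onto a bounded homogeneous domain. Nakajima's theorem does not
apply directly, since $Y$ has no obvious complex structure and holomorphic discs
in a quotient of $X$ need not lift to $X$. Gilligan obtained an invariant complex
structure on $Y$ under a technical assumption on $J$, and showed that $Y$ is a
bounded homogeneous domain if the fibers are compact as well. For open orbits of
real semisimple groups in flag manifolds the answer is positive. It follows from
Wolf's structure theory \cite{Wo} and from connectedness by chains of compact
cycles, see \cite{Hu} and \cite{GRT}. To our knowledge the question has remained
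open for general homogeneous manifolds of semisimple groups. This class is much
larger than that of flag domains. It contains, for instance, all left-invariant
complex structures on the groups themselves (see \cite{Sn}), and its members need
not contain compact curves.

In this paper we answer the question for all reductive groups. We show that $Y$
is a bounded symmetric domain $D$, and that $\pi$ is the projection of a
biholomorphic splitting
\begin{equation*}
X\cong D\times F\qquad\text{with}\qquad d_F\equiv0
\end{equation*}
(Theorem~\ref{Thm:main}). No assumption is made on the isotropy group. It follows
that the Kobayashi and Carath\'eodory pseudodistances of $X$ coincide, so that
$d_X$ vanishes if and only if all bounded holomorphic functions are constant. The
theorem holds more generally when the action of the radical of $G$ can be
complexified, for example when the nilradical has complex orbits. For arbitrary
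$G$ we remove the technical assumption from Gilligan's result on compact fibers
(Corollary~\ref{Cor:compact}). We do not settle the question for all Lie groups.
An example at the end shows that the splitting itself can fail for solvable
groups.

The proof uses no classification. Holomorphic maps defined near a whole fiber of
$\pi$ send fibers into fibers. Because $Y$ is a metric space, the flows of a large
part of $\lie{g}^\C$ are defined near whole fibers, and so these vector fields
descend to $Y$. If their isotropy algebra were not complex, it would give rise to
a complex Lie algebra which is the direct sum of two real forms. Such an algebra
is solvable, and this produces an entire curve in $X$ on which $\pi$ is not
constant. Once $Y$ is known to be a bounded symmetric domain, we magnify
$\bar\partial\pi$ with the flow of the Euler field and see that it vanishes.

Section~2 contains three lemmas on the Kobayashi reduction. In Section~3 we study
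the flows of $\lie{g}^\C$ and lift curves from $Y$ to $X$. The complex structure
of $Y$ is constructed in Section~4, and the splitting theorem and its consequences
are proved in Section~5.

\section{The Kobayashi reduction}

Throughout, $G$ is a connected real Lie group acting transitively, but not
necessarily effectively, by biholomorphic transformations on a complex manifold
$X$. We fix $x_0\in X$ with isotropy group $H$. We call $G$ reductive if its Lie
algebra $\lie{g}$ is reductive. A point counts as a bounded symmetric domain.

Let $\rho$ be the Poincar\'e distance of the unit disc $\Delta$. A chain from $x$
to $x'$ consists of holomorphic maps $\varphi_1,\dotsc,\varphi_k\colon\Delta\to X$
and points $a_j\in\Delta$ such that $\varphi_1(0)=x$,
$\varphi_j(a_j)=\varphi_{j+1}(0)$ for $j<k$, and $\varphi_k(a_k)=x'$. Its length
is $\sum_j\rho(0,a_j)$, and $d_X(x,x')$ is the infimum of these lengths. The
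pseudodistance $d_X$ is continuous, does not increase under holomorphic maps, and
vanishes along entire curves, see \cite{Ko}.

\begin{defn}
Let $J$ be the closed subgroup $\{g\in G;\ d_X(gx_0,x_0)=0\}$. The map
$\pi\colon X=G/H\to Y:=G/J$ is the \emph{Kobayashi reduction} of $X$. We put
$y_0:=\pi(x_0)$ and define $\delta\bigl(\pi(x),\pi(x')\bigr):=d_X(x,x')$.
\end{defn}

Thus $\delta$ is a continuous $G$--invariant distance on the real analytic
manifold $Y$. The first lemma is proved by Barth's argument \cite{Ba}.

\begin{lem}\label{Lem:topology}
The distance $\delta$ induces the manifold topology of $Y$.
\end{lem}

\begin{proof}
It suffices to show that every relatively compact open neighborhood $V\neq Y$ of
$y_0$ contains a $\delta$--ball around $y_0$. Let $c>0$ be the minimum of
$\delta(y_0,\cdot)$ on $\partial V$. If $d_X(x_0,x)<c$, then a chain of length
less than $c$ gives a path from $x_0$ to $x$ on which $d_X(x_0,\cdot)<c$. Its
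projection does not meet $\partial V$, so $\pi(x)\in V$.
\end{proof}

For $\xi\in\lie{g}$ we denote by $\xi_X$ and $\xi_Y$ the induced real vector
fields. Let $\lie{n}$ be the ideal $\{\xi\in\lie{g};\ \xi_Y=0\}$.

\begin{lem}\label{Lem:bounded}
The image of $J$ in ${\rm GL}(\lie{g}/\lie{n})$ is bounded.
\end{lem}

\begin{proof}
By Lemma~\ref{Lem:topology} there is a compact closed $\delta$--ball $B$ of
positive radius around $y_0$. It is $J$--stable. Hence
\begin{equation*}
\nu(\xi):=\max\bigl\{\delta(\exp(t\xi)y,y);\ |t|\leq1,\ y\in B\bigr\}
\end{equation*}
is a continuous $J$--invariant function on $\lie{g}/\lie{n}$. It vanishes exactly
at $0$, because the fields $\xi_Y$ are real analytic and $B$ has interior points.

Fix a norm on $\lie{g}/\lie{n}$. If the claim is false, there are
$\eta\in\lie{g}/\lie{n}$ and $g_k\in J$ such that
$\lambda_k:=\|\Ad(g_k)\eta\|\to\infty$. We may assume that
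$\lambda_k^{-1}\Ad(g_k)\eta$ converges to a unit vector $\xi$. Then
$\nu(\xi)=\lim\nu(\lambda_k^{-1}\eta)=0$, a contradiction.
\end{proof}

The third lemma is a variant of the usual localization of the Kobayashi
pseudodistance, compare \cite{Ro}.

\begin{lem}\label{Lem:localization}
Let $U\subset Y$ be open and let $f\colon\pi^{-1}(U)\to X$ be holomorphic. Then
$f$ maps each fiber of $\pi$ over $U$ into a fiber of $\pi$.
\end{lem}

\begin{proof}
Let $\pi(x)=\pi(x')=y\in U$. Choose $r>0$ such that $U$ contains the open
$\delta$--ball of radius $2r$ around $y$, and define $s\in(0,1)$ by
$\rho(0,s)=r$. There is a constant $c$ with $\rho(0,a/s)\leq c\rho(0,a)$ whenever
$\rho(0,a)\leq r/2$.

Let $(\varphi_j,a_j)$ be a chain from $x$ to $x'$ of length $\ell<r/2$. For
$u\in\Delta$ we have $d_X\bigl(x,\varphi_j(su)\bigr)\leq\ell+r<2r$. Therefore the
maps $u\mapsto f\bigl(\varphi_j(su)\bigr)$ are defined on $\Delta$. Together with
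the points $a_j/s$ they form a chain from $f(x)$ to $f(x')$ of length at most
$c\ell$. Since $\ell$ can be taken arbitrarily small,
$d_X\bigl(f(x),f(x')\bigr)=0$.
\end{proof}

\section{Flows of complexified vector fields}

Let $I$ be the complex structure of $X$. For $\zeta=\xi+i\eta\in\lie{g}^\C$ put
$\zeta_X:=\xi_X+I\eta_X$. In holomorphic coordinates $\zeta_X(x)$ is holomorphic
in $x$ and complex linear in $\zeta$. We have
$[\zeta_X,\zeta'_X]=-[\zeta,\zeta']_X$ and $g_*\zeta_X=(\Ad(g)\zeta)_X$ for
$g\in G$. A continuous path $\zeta(t)$ in $\lie{g}^\C$ defines the differential
equation
\begin{equation}\label{Eq:flow}
\dot{x}(t)=\zeta(t)_X\bigl(x(t)\bigr).
\end{equation}

\begin{defn}
Let $\lie{b}$ be an ideal of $\lie{g}$.
\begin{enumerate}
\item We call $\lie{b}$ \emph{complete} if $\zeta_X$ is a complete vector field
for every $\zeta\in\lie{b}^\C$.
\item We call $\lie{b}$ \emph{uniform on} a set $E\subset X$ if for every bounded
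set $\Theta\subset\lie{b}^\C$ there is an $\varepsilon>0$ with the following
property: for every continuous $\zeta\colon[0,\varepsilon]\to\Theta$, all
solutions of \eqref{Eq:flow} starting in $E$ exist on $[0,\varepsilon]$.
\item We call $\lie{b}$ \emph{$\pi$--uniform} if it is uniform on $\pi^{-1}(C)$
for every compact set $C\subset Y$.
\end{enumerate}
\end{defn}

Every ideal is uniform on compact subsets of $X$, and an ideal which is uniform on
all of $X$ is complete.

\begin{lem}\label{Lem:uniform}
Let $\lie{a}\subset\lie{b}$ be ideals of $\lie{g}$ with $\lie{a}$ complete. Let
$L$ be a subset of $G$ such that the operators $\Ad(g^{-1})$, $g\in L$, are
uniformly bounded on $\lie{b}/\lie{a}$. Then $\lie{b}$ is uniform on $Lx_0$. In
particular, $\lie{b}$ is complete if $G$ has bounded image in
${\rm GL}(\lie{b}/\lie{a})$.
\end{lem}

\begin{proof}
We first show that the existence time of a solution of \eqref{Eq:flow} with given
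initial point depends only on the path $\zeta$ modulo $\lie{a}^\C$. Let
$\widehat{G}$ be the simply connected Lie group with Lie algebra $\lie{g}^\C$. Its
connected normal subgroup $\widehat{A}$ with Lie algebra $\lie{a}^\C$ is closed
and simply connected. By Palais' theorem \cite{Pa} an action of a finite
dimensional Lie algebra by complete vector fields integrates to an action of the
corresponding simply connected group. So $\widehat{A}$ acts on $X$. Integrating
the bracket relation gives $a_*\zeta_X=(\Ad(a)\zeta)_X$ for $a\in\widehat{A}$ and
$\zeta\in\lie{g}^\C$.

Suppose that $\zeta_1(t)-\zeta_2(t)\in\lie{a}^\C$ for all $t$. Let $\gamma_j$ be
the path in $\widehat{G}$ with $\gamma_j(0)=e$ and
$\dot\gamma_j\gamma_j^{-1}=\zeta_j$. The two paths have the same image in
$\widehat{G}/\widehat{A}$. Hence $a:=\gamma_1\gamma_2^{-1}$ is a path in
$\widehat{A}$, and it satisfies $\dot{a}a^{-1}+\Ad(a)\zeta_2=\zeta_1$. If $x(t)$
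solves \eqref{Eq:flow} for $\zeta_2$, it follows that $a(t)x(t)$ solves it for
$\zeta_1$. This proves the assertion.

Now let $\Theta\subset\lie{b}^\C$ be bounded, let $\zeta$ be a path in $\Theta$,
and let $g\in L$. The transformation $g^{-1}$ takes the solution for $\zeta$
starting at $gx_0$ to the solution for $\Ad(g^{-1})\zeta$ starting at $x_0$.
Without changing the existence time we may replace $\Ad(g^{-1})\zeta$ by its
projection to a fixed linear complement of $\lie{a}^\C$ in $\lie{b}^\C$. This
projection lies in a bounded set independent of $g$ and $\zeta$. Since $\lie{b}$
is uniform on $\{x_0\}$, the lemma follows.
\end{proof}

\begin{prop}\label{Prop:radical}
The radical $\lie{r}$ of $\lie{g}$ is complete if $G$ is reductive. It is also
complete if the orbits of the nilradical of $G$ are immersed complex submanifolds
of $X$.
\end{prop}

\begin{proof}
In the first case $\lie{r}$ is central, and Lemma~\ref{Lem:uniform} applies with
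$\lie{a}=0$.

In the second case let $\lie{u}$ be the nilradical of $\lie{g}$. Each orbit of the
corresponding nilpotent group is a homogeneous complex manifold. We apply
Lemma~\ref{Lem:uniform} on such an orbit to the successive terms of the ascending
central series of $\lie{u}$. This shows that the fields $\zeta_X$,
$\zeta\in\lie{u}^\C$, are complete on every orbit, hence on $X$. Since
$[\lie{g},\lie{r}]\subset\lie{u}$, the group $G$ acts trivially on
$\lie{r}/\lie{u}$, and the lemma applies once more.
\end{proof}

We now combine uniformity with Lemma~\ref{Lem:localization}.

\begin{prop}\label{Prop:lifting}
Let $\lie{b}$ be a $\pi$--uniform ideal.
\begin{enumerate}
\item For every $\zeta\in\lie{b}^\C$ the field $\zeta_X$ is $\pi$--related to a
smooth vector field $\zeta_Y$ on $Y$.
\item Let $\zeta\colon[0,1]\to\lie{b}^\C$ be continuous and let
$y\colon[0,1]\to Y$ satisfy $\dot{y}(t)=\zeta(t)_Y\bigl(y(t)\bigr)$. Then every
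solution of \eqref{Eq:flow} starting over $y(0)$ exists on $[0,1]$ and lies
over~$y$.
\item Let $\Sigma$ be $\Delta$ or $\C$, let $\zeta\colon\Sigma\to\lie{b}^\C$ be
holomorphic, and let $f\colon\Sigma\to Y$ be a smooth map with
\begin{equation}\label{Eq:curve}
df_u(v)=\bigl(v\zeta(u)\bigr)_Y\bigl(f(u)\bigr)
\qquad\text{for all }u\in\Sigma,\ v\in\C.
\end{equation}
Then $f=\pi\circ\tilde{f}$ for a holomorphic map $\tilde{f}\colon\Sigma\to X$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U\subset Y$ be open and relatively compact. For small $t\geq0$ the time $t$
map of $\zeta_X$ is defined and holomorphic on $\pi^{-1}(U)$. By
Lemma~\ref{Lem:localization} it maps fibers into fibers. Differentiating at $t=0$
we see that $d\pi\bigl(\zeta_X(x)\bigr)$ depends only on $\pi(x)$. The resulting
vector field is smooth because $\pi$ has smooth local sections. This proves (1).

In (2) the solution lies over $y$ as long as it exists, by uniqueness. So it stays
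in $\pi^{-1}\bigl(y([0,1])\bigr)$, where it can always be continued by a fixed
amount of time.

For (3) fix $x\in\pi^{-1}\bigl(f(0)\bigr)$. For $u\in\Sigma$ the path
$t\mapsto f(tu)$ satisfies the equation in (2) with coefficients $u\zeta(tu)$. Let
$\tilde{f}(u)$ be the end point of its lift starting at $x$. The equation on $X$
depends holomorphically on the parameter $u$, so $\tilde{f}$ is holomorphic.
\end{proof}

\section{The complex structure of the base}

In this section $\lie{b}$ is a $\pi$--uniform ideal which is \emph{transitive on}
$Y$, i.\,e.\ the fields $\xi_Y$, $\xi\in\lie{b}$, span every tangent space of $Y$.
By Proposition~\ref{Prop:lifting} the algebra $\lie{b}^\C$, regarded as a real Lie
algebra, acts on $Y$. We want to show that its isotropy algebras are complex. This
rests on the following observation.

\begin{lem}\label{Lem:realforms}
Let $\lie{l}\neq0$ be a complex Lie algebra which, as a real vector space, is the
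direct sum of two real forms $\lie{l}_1$ and $\lie{l}_2$. Then $\lie{l}$ contains
an Abelian complex subalgebra $\lie{v}\neq0$ with
$\lie{v}=(\lie{v}\cap\lie{l}_1)\oplus(\lie{v}\cap\lie{l}_2)$.
\end{lem}

\begin{proof}
Let $\sigma_j$ be the conjugation with respect to $\lie{l}_j$. The fixed space of
the automorphism $\theta:=\sigma_1\sigma_2$ is the complex subspace
$E=\{\zeta;\ \sigma_1\zeta=\sigma_2\zeta\}$. It is $\sigma_1$--stable, hence
spanned by $E\cap\lie{l}_1=\lie{l}_1\cap\lie{l}_2=0$. Thus $1$ is not an
eigenvalue of $\theta$, nor of the automorphism induced on the quotient of
$\lie{l}$ by its radical. By a theorem of Borel and Mostow \cite{BoMo}, applied to
the semisimple part, every automorphism of a non-zero complex semisimple Lie
algebra has the eigenvalue $1$. Therefore $\lie{l}$ is solvable.

Let $\lie{v}$ be the last non-zero term of its derived series. It is Abelian and
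stable under $\sigma_1$ and $\sigma_2$. So $\lie{v}\cap\lie{l}_1$ and
$\lie{v}\cap\lie{l}_2$ are real forms of $\lie{v}$ with trivial intersection, and
their sum is $\lie{v}$.
\end{proof}

\begin{prop}\label{Prop:isotropy}
For every $y\in Y$ the real subalgebra
$\lie{d}:=\{\zeta\in\lie{b}^\C;\ \zeta_Y(y)=0\}$ is complex.
\end{prop}

\begin{proof}
The space $\lie{e}:=\lie{d}+i\lie{d}$ is a complex subalgebra of $\lie{b}^\C$, and
$\lie{c}:=\lie{d}\cap i\lie{d}$ is a complex ideal of $\lie{e}$. We have to show
that $\lie{l}:=\lie{e}/\lie{c}$ is zero. Note that $\lie{l}_2:=\lie{d}/\lie{c}$ is
a real form of $\lie{l}$. Transitivity gives $\lie{b}^\C=\lie{b}+\lie{d}$, hence
$\lie{e}=(\lie{b}\cap\lie{e})+\lie{d}$. So $\lie{l}=\lie{l}_1+\lie{l}_2$, where
$\lie{l}_1$ is the image of $\lie{b}\cap\lie{e}$.

Let $O$ be the orbit of $y$ under the connected subgroup of $G$ with Lie algebra
$\lie{b}\cap\lie{e}$, with its structure as a homogeneous manifold. At $y$ the
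fields from $\lie{e}$ are tangent to $O$ and those from $\lie{c}$ vanish. The same
holds at every point of $O$, since the subgroup normalizes $\lie{e}$ and
$\lie{c}$. Thus every $\zeta\in\lie{l}$ defines a vector field $\zeta_O$ on $O$.
This field is complete if $\zeta\in\lie{l}_1$, and it vanishes at $y$ if and only
if $\zeta\in\lie{l}_2$. We shall use the following fact twice.
\begin{itemize}
\item[$(*)$] Let $\zeta\in\lie{l}$. If there is a smooth map $f\colon\C\to O$ with
$f(0)=y$ and $df_u(v)=(v\zeta)_O\bigl(f(u)\bigr)$ for all $u,v\in\C$, then
$\zeta=0$.
\end{itemize}
Indeed, by Proposition~\ref{Prop:lifting}(3) such an $f$ is the projection of an
entire curve in $X$, and is therefore constant. Then $\C\zeta\subset\lie{l}_2$,
which forces $\zeta=0$.

If $\zeta\in\lie{l}_1\cap i\lie{l}_1$, then $\zeta_O$ and $(i\zeta)_O$ are
commuting complete fields. Their flows give a map as in $(*)$. Hence
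$\lie{l}_1\cap i\lie{l}_1=0$ and $\dim_\R\lie{l}_1\leq\dim_\C\lie{l}$. As
$\lie{l}=\lie{l}_1+\lie{l}_2$, it follows that $\lie{l}_1$ is a real form of
$\lie{l}$ and that the sum is direct.

Suppose that $\lie{l}\neq0$. Take $\lie{v}$ as in Lemma~\ref{Lem:realforms} and
$0\neq\zeta\in\lie{v}$. Write $u\zeta=\alpha(u)+\beta(u)$ with real linear maps
$\alpha\colon\C\to\lie{v}\cap\lie{l}_1$ and
$\beta\colon\C\to\lie{v}\cap\lie{l}_2$. Let $f(u)$ be the image of $y$ under the
time one map of the complete field $\alpha(u)_O$. All fields from $\lie{v}$
commute. In particular the field $\beta(v)_O$, which vanishes at $y$, vanishes at
$f(u)$. Therefore
\begin{equation*}
df_u(v)=\alpha(v)_O\bigl(f(u)\bigr)=(v\zeta)_O\bigl(f(u)\bigr).
\end{equation*}
This contradicts $(*)$.
\end{proof}

We can now apply Nakajima's theorem \cite{Na}: a homogeneous complex manifold
whose Kobayashi pseudodistance is a distance is biholomorphic to a homogeneous
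Siegel domain, and hence to a bounded homogeneous domain. In particular it is
contractible and Stein.

\begin{thm}\label{Thm:base}
Suppose that $\lie{g}$ has a $\pi$--uniform ideal $\lie{b}$ which is transitive on
$Y$. Then $Y$ has a $G$--invariant complex structure $I$ such that, for all
$\zeta\in\lie{b}^\C$, the field $\zeta_Y$ is holomorphic and
$(i\zeta)_Y=I\zeta_Y$. With this structure $Y$ is biholomorphic to a bounded
homogeneous domain.
\end{thm}

\begin{proof}
By Proposition~\ref{Prop:isotropy} the formula $I\zeta_Y:=(i\zeta)_Y$ defines an
almost complex structure on $Y$. It is $G$--invariant, because
$g_*\zeta_Y=(\Ad(g)\zeta)_Y$, and hence real analytic. For
$\zeta,\zeta'\in\lie{b}^\C$ we have
\begin{equation*}
[I\zeta_Y,\zeta'_Y]=[\zeta_Y,I\zeta'_Y]=I[\zeta_Y,\zeta'_Y].
\end{equation*}
These fields span all tangent spaces. So the Nijenhuis tensor of $I$ vanishes, $I$
is integrable, and the $\zeta_Y$ are holomorphic.

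Let $f\colon\Delta\to Y$ be holomorphic. Evaluation of vector fields is a
surjective map $\Delta\times\lie{b}^\C\to f^*TY$ of holomorphic vector bundles.
Since $\Delta$ is Stein, the section $f'$ is the image of a holomorphic map
$\zeta\colon\Delta\to\lie{b}^\C$. Then \eqref{Eq:curve} holds, and $f$ lifts to a
holomorphic disc in $X$. Thus $\delta\bigl(f(0),f(a)\bigr)\leq\rho(0,a)$ for all
$a\in\Delta$. It follows that $\delta\leq d_Y$. Hence $d_Y$ is a distance, and
Nakajima's theorem applies.
\end{proof}

The theorem does not yet assert that $\pi$ is holomorphic. This is immediate when
$\lie{b}=\lie{g}$, which gives the result on compact fibers.

\begin{cor}\label{Cor:compact}
Let $G$ be arbitrary and suppose that the fiber $F$ of the Kobayashi reduction is
compact. Then $\pi$ is a holomorphic map onto a bounded homogeneous domain $Y$.
Moreover $X$ is biholomorphic over $Y$ to $Y\times F$, and $d_F\equiv0$.
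\end{cor}

\begin{proof}
The map $\pi$ is proper, so $\lie{g}$ is $\pi$--uniform and
Theorem~\ref{Thm:base} applies. The identity $d\pi(I\xi_X)=I\xi_Y$ for
$\xi\in\lie{g}$ shows that $\pi$ is holomorphic. A proper holomorphic submersion
with mutually biholomorphic fibers is a holomorphic fiber bundle \cite{FG}. Its
structure group $\Aut(F)$ is a complex Lie group \cite{BM}. Since $Y$ is
contractible and Stein, the bundle is trivial by Grauert's Oka principle
\cite{Gr}. Finally, $F$ is a holomorphic retract of $X$, so
$d_F=d_X|_{F\times F}=0$.
\end{proof}

\section{Homogeneous manifolds of reductive groups}

We now assume that the radical $\lie{r}$ of $\lie{g}$ is complete. By
Proposition~\ref{Prop:radical} this includes all reductive groups.

Every integral curve of a field from $\lie{r}$ lies on an entire curve, so
$\lie{r}\subset\lie{n}$. As $\lie{g}/\lie{r}$ is semisimple, there is an ideal
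$\lie{b}\supset\lie{r}$ with
\begin{equation*}
\lie{g}/\lie{r}=\lie{n}/\lie{r}\oplus\lie{b}/\lie{r}.
\end{equation*}

\begin{lem}\label{Lem:symmetric}
The ideal $\lie{b}$ is $\pi$--uniform and transitive on $Y$. With the complex
structure of Theorem~\ref{Thm:base}, the manifold $Y$ is a bounded symmetric
domain, and $\{\xi_Y;\ \xi\in\lie{b}\}$ is the Lie algebra of $\Aut(Y)$.
\end{lem}

\begin{proof}
Transitivity follows from $\lie{g}=\lie{n}+\lie{b}$. The $G$--modules
$\lie{b}/\lie{r}$ and $\lie{g}/\lie{n}$ are isomorphic, so $J$ has bounded image
in ${\rm GL}(\lie{b}/\lie{r})$ by Lemma~\ref{Lem:bounded}. For a compact set
$C\subset Y$ choose a compact set $C'\subset G$ with $C\subset C'y_0$. Then
$\pi^{-1}(C)\subset C'Jx_0$, and Lemma~\ref{Lem:uniform} applies with
$\lie{a}=\lie{r}$ and $L=C'J$. Thus $\lie{b}$ is $\pi$--uniform.

By Theorem~\ref{Thm:base}, $Y$ is a bounded homogeneous domain, and the image of
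$G$ in $\Aut(Y)$ has the semisimple Lie algebra $\lie{s}=\lie{g}/\lie{n}$. A
bounded domain with a transitive semisimple group of automorphisms is symmetric
(\cite{Bo}, \cite{Kos}). The Lie algebra of $\Aut(Y)$ is then semisimple without
compact factors. Like every semisimple subalgebra, $\lie{s}$ is stable under one
of its Cartan involutions \cite{Mo}. Let $\lie{k}\oplus\lie{p}$ be the
corresponding Cartan decomposition. Since $\lie{k}$ is the isotropy algebra of a
point and $\lie{s}$ is transitive, we get $\lie{p}\subset\lie{s}$. Hence $\lie{s}$
also contains $[\lie{p},\lie{p}]=\lie{k}$.
\end{proof}

We identify $Y$ with its Harish-Chandra realization $D\subset\C^n$. This is a
bounded convex domain, stable under multiplication by scalars of modulus at most
one. The complex span of the Lie algebra of $\Aut(D)$ contains the Euler field and
all constant fields, see \cite[Chapter~II]{Sa}. By Lemma~\ref{Lem:symmetric} we
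can therefore choose $\chi\in\lie{b}^\C$ and a complex linear map
$\tau\colon\C^n\to\lie{b}^\C$ such that
\begin{equation*}
\chi_Y(z)=z\qquad\text{and}\qquad\tau(w)_Y(z)=w
\qquad\text{for all }z\in D,\ w\in\C^n.
\end{equation*}

\begin{prop}\label{Prop:holomorphic}
The map $\pi\colon X\to D$ is holomorphic.
\end{prop}

\begin{proof}
Let $\Omega:=\{(u,x)\in\C\times X;\ e^u\pi(x)\in D\}$. For $(u,x)\in\Omega$ the
path $e^{tu}\pi(x)$, $0\leq t\leq1$, stays in $D$ and is an integral curve of
$(u\chi)_Y$. By Proposition~\ref{Prop:lifting}(2) the time one map of $(u\chi)_X$
is defined at $x$. This gives a holomorphic map
\begin{equation*}
\phi\colon\Omega\to X\qquad\text{with}\qquad
\pi\bigl(\phi(u,x)\bigr)=e^u\pi(x).
\end{equation*}

Let $\gamma\colon\Delta\to X$ be holomorphic with $\pi\bigl(\gamma(0)\bigr)=0$.
Since $\pi$ is smooth, there are $a,b\in\C^n$ such that
\begin{equation*}
\pi\bigl(\gamma(s)\bigr)=sa+\bar{s}b+O(|s|^2).
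\end{equation*}
We claim that $b=0$. Choose $M>0$ with $\|\pi(\gamma(s))\|\leq M|s|$ for
$|s|\leq1/2$. Then choose $c\in(0,1/2)$ such that the closed ball of radius $cM$
around $0$ lies in $D$. The map
\begin{equation*}
h(u):=\phi\bigl(u,\gamma(ce^{-u})\bigr)
\end{equation*}
is defined and holomorphic on the half-plane $\{\re u>0\}$. Its projection stays
in that closed ball and satisfies
\begin{equation*}
\pi\bigl(h(u)\bigr)=c\bigl(a+e^{2i\im u}b\bigr)+O\bigl(e^{-\re u}\bigr).
\end{equation*}
As $t\to+\infty$, the Poincar\'e distance between $t$ and $t+i$ in the half-plane
tends to zero. Hence so does $d_X\bigl(h(t),h(t+i)\bigr)$. By continuity of
$\delta$ we obtain
\begin{equation*}
\delta\bigl(c(a+b),c(a+e^{2i}b)\bigr)=0,
\end{equation*}
and therefore $b=0$.

Thus $d\pi$ is complex linear at every point of $\pi^{-1}(0)$. By equivariance it
is complex linear everywhere.
\end{proof}

We arrive at the main result.

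\begin{thm}\label{Thm:main}
Let a connected real Lie group $G$ act transitively by biholomorphic
transformations on a complex manifold $X$. Suppose that $G$ is reductive, or that
its nilradical has complex orbits, or more generally that the radical of $\lie{g}$
is complete. Then
\begin{enumerate}
\item the Kobayashi reduction is a $G$--equivariant holomorphic map
$\pi\colon X\to D$ onto a bounded symmetric domain, and $G$ maps onto $\Aut(D)^0$,
\item $X$ is biholomorphic over $D$ to $D\times F$, where $F$ is a connected
homogeneous complex manifold with $d_F\equiv0$, and
\item $d_X(x,x')=d_D\bigl(\pi(x),\pi(x')\bigr)$ for all $x,x'\in X$.
\end{enumerate}
\end{thm}

\begin{proof}
The first claim follows from Proposition~\ref{Prop:radical},
Lemma~\ref{Lem:symmetric} and Proposition~\ref{Prop:holomorphic}. In particular
$F:=\pi^{-1}(0)$ is a complex submanifold of $X$.

For $z\in D$ the segment from $0$ to $z$ is an integral curve of $\tau(z)_Y$. By
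Proposition~\ref{Prop:lifting}(2) the time one map $T_z$ of $\tau(z)_X$ is defined
on $F$, and its inverse $T_{-z}$ is defined on $\pi^{-1}(z)$. The maps
\begin{equation*}
D\times F\to X,\quad(z,x)\mapsto T_z(x),\qquad\text{and}\qquad
X\to D\times F,\quad x\mapsto\bigl(\pi(x),T_{-\pi(x)}(x)\bigr),
\end{equation*}
are holomorphic and inverse to each other. It follows that $F$ is connected, so
the identity component of the stabilizer of $0$ in $G$ is transitive on it. As $F$
is a holomorphic retract of $X$, we have $d_F=d_X|_{F\times F}=0$.

Finally, $d_D\leq\delta$ because $\pi$ is holomorphic, and $\delta\leq d_D$
because $\pi$ has a holomorphic section.
\end{proof}

\begin{cor}
Under the assumptions of Theorem~\ref{Thm:main} the Carath\'eodory pseudodistance
$c_X$ equals $d_X$. In particular, $d_X\equiv0$ if and only if every bounded
holomorphic function on $X$ is constant. This is always the case if $\lie{g}$ has
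no non-compact simple quotient of Hermitian type.
\end{cor}

\begin{proof}
On a bounded symmetric domain one has $c_D=d_D$, see \cite{Ko}. Hence
$d_X=\pi^*c_D\leq c_X\leq d_X$. The last statement follows from
Theorem~\ref{Thm:main}(1).
\end{proof}

The theorem also determines the pseudodistance of all quotients of $X$ by lattices
that act freely and properly. We state the irreducible case.

\begin{cor}
Let $G$ be semisimple with finite center and without compact factors. Let
$\Gamma\subset G$ be an irreducible lattice acting freely and properly on $X$.
Then either $d_{\Gamma\backslash X}\equiv0$, or $G$ is a finite cover of
$\Aut(D)^0$ and $d_{\Gamma\backslash X}$ is the pull-back of the distance induced
by $d_D$ on the locally symmetric space $\Gamma\backslash D$.
\end{cor}

\begin{proof}
The formula for the Kobayashi pseudodistance under coverings \cite{Ko} and
Theorem~\ref{Thm:main}(3) give
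\begin{equation*}
d_{\Gamma\backslash X}(\Gamma x,\Gamma x')
=\inf_{\gamma\in\Gamma}d_D\bigl(\pi(x),\gamma\pi(x')\bigr).
\end{equation*}
If the kernel of $G\to\Aut(D)^0$ has positive dimension, then $\Gamma$ has dense
image by irreducibility, and the infimum is zero. Otherwise the kernel is finite
and we are in the second case.
\end{proof}

We close by showing that the splitting in Theorem~\ref{Thm:main} requires some
assumption on the radical.

\begin{ex}
Consider the domain
\begin{equation*}
X:=\bigl\{(z_1,z_2,w_1,w_2)\in\C^4;\ \im w_1>\re(z_1\bar{z}_2),\
\im w_2>|z_1|^2\bigr\}.
\end{equation*}
Let $\Phi$ be the $\C^2$--valued Hermitian form with
$\Phi(z,z)=\bigl(\re(z_1\bar{z}_2),|z_1|^2\bigr)$. The transformations
\begin{equation*}
(z,w)\mapsto\bigl(z+c,\ w+r+2i\Phi(z,c)+i\Phi(c,c)\bigr),
\qquad c\in\C^2,\ r\in\R^2,
\end{equation*}
and $(z,w)\mapsto(az_1,bz_2,abw_1,a^2w_2)$, $a,b>0$, generate a solvable Lie group
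which is transitive on $X$. The equivariant map $(z,w)\mapsto(z_1,w_2)$ sends $X$
onto the Siegel model of the two-dimensional ball. Its fiber over $(0,i)$ is
$F=\C\times\{\im w_1>0\}$.

Let $v$ and $v'$ lie in the upper half-plane and let $R>1$. The disc
$s\mapsto(s,-R^2s,v,i)$, $s\in\Delta$, lies in $X$, and so does the corresponding
disc for $v'$. At $s=R^{-1/2}$ the third coordinate may vary in the whole
half-plane $\{\im w_1>-R\}$. Hence
\begin{equation*}
d_X\bigl((0,0,v,i),(0,0,v',i)\bigr)\leq2\rho(0,R^{-1/2})+O(1/R),
\end{equation*}
and this tends to zero as $R\to\infty$. Since $d_X$ also vanishes along the
$z_2$--lines in $F$, it vanishes on $F$. So the Kobayashi reduction is the above
map onto the ball. Its fibers carry non-constant bounded holomorphic functions,
and $X$ does not split as in Theorem~\ref{Thm:main}(2).
\end{ex}

\end{document}
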